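\documentclass[twocolumn,amsmath,amsfonts,prl]{revtex4}
\usepackage{bm}
\begin{document}

\title{Separation of the volume fraction and the polarization of polar
nanoregions in relaxors using pair distribution function peak shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the shapes of two Pb-Pb peaks of the pair distribution function
(PDF), we show how to separate the volume fraction of polar nanoregions
(PNRs) from their polarization, size and shape in an order-disorder model
of Pb(Mg$_{1/3}$Nb$_{2/3}$)O$_3$. A linear combination of the two peaks
removes the domain geometry. If the Pb off-center directions have a
continuous positive density, this combination uniquely determines the site
potential and, up to sign, the distribution of local fields. It therefore
determines the volume fraction. For rhombohedral PNRs, two of its moments
give a sharp lower bound on the fraction, which is exact when all PNRs are
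equally polarized. The only exception is pure $\langle100\rangle$
off-centering, for which the fraction cannot be measured. We also show that
the fraction does not decide whether the PNRs percolate. The results are
analytic, and no data are refitted.
\end{abstract}

\maketitle

The dielectric response of relaxors such as Pb(Mg$_{1/3}$Nb$_{2/3}$)O$_3$
(PMN) is commonly attributed to polar nanoregions (PNRs), which appear below
the Burns temperature~\cite{burns,cross}. How much of the crystal they
occupy is disputed. In one picture they are strongly polarized islands in a
nonpolar matrix~\cite{mathan,jeong}. In another, polar order fills the
crystal and there is no matrix~\cite{takenaka,erem19,erem25}. The usefulness
of the PNR concept has itself been questioned~\cite{hlinka}. One obstacle is
that, to lowest order in the displacements, a few strongly polarized regions
scatter like many weakly polarized ones.

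In this Letter we prove that the non-Gaussian shapes of pair distribution
function (PDF) peaks remove this ambiguity for off-center ions in a local
field. We first construct a peak that is independent of the sizes, shapes
and mutual orientations of the PNRs. We then show that it determines the
volume fraction $\phi$, with no prior knowledge of the polarization or of
the site potential, and we derive a two-moment formula for $\phi$ with an
error bound. Finally, we identify two limits of the method: pure
$\langle100\rangle$ off-centering, and percolation.

The closest earlier work is that of Jeong {\it et al.}~\cite{jeong}. They
fitted the neutron PDF of PMN below 16~\AA\ to
$\alpha G_{\rm R}+(1-\alpha)G_{\rm C}$, a mixture of a rhombohedral phase
with fixed displacements and a disordered cubic phase. They identified
$\alpha$ with $\phi$ and obtained about 30\% at 15~K. Their preprint further
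proposed that the PNRs percolate below about 200~K. Xu {\it et al.}\ measured
correlation lengths of roughly 15 to 65~\AA, but their integrated intensity
gives only the product of polar volume and squared displacement~\cite{xu}.
Large reverse Monte Carlo refinements now fit many data sets at
once~\cite{erem19,erem25}. They locate PNRs through an alignment threshold
or through Fourier filtering~\cite{erem26} of a configuration that the data
need not fix uniquely. We know of no earlier proof that scattering data
determine $\phi$.

Our model assigns to each cell $x$ a dimensionless local field ${\bf h}_x$.
The fields form any translation-invariant random pattern, and
$\phi={\rm Prob}({\bf h}_x\ne0)$. We make two assumptions about the Pb ions.

(i) The displacement is $\rho\,{\bf n}_x$, with ${\bf n}_x$ a unit vector,
plus a zero-mean Gaussian part. The Gaussian part may be arbitrarily
correlated between cells, but is independent of the directions and fields.

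(ii) Given the fields, the directions are independent, with distribution
\begin{equation}
p_{\bf h}(d{\bf n})=\mu(d{\bf n})\,e^{{\bf h}\cdot{\bf n}}/Z({\bf h}).
\label{model}
\end{equation}
Here $Z$ normalizes $p_{\bf h}$, and $\mu$ is any probability distribution
with the full cubic symmetry. It represents the site potential. The
eight-site~\cite{comes} and spherical-shell~\cite{vakh} models are special
cases.

The data are the individual Pb-Pb peaks of the three-dimensional
PDF~\cite{weber}, with the average structure included. They must be
separated from the other like-atom pairs, for example by contrast variation.
The normalized peak at a lattice vector ${\bf R}$ is a Gaussian convolved
with the distribution $D_{\bf R}$ of
${\bf v}=\rho({\bf n}_{x+\bf R}-{\bf n}_x)$. The Gaussian need not be known
in advance. Since $|{\bf v}|\le2\rho$, the logarithm of the Laplace
transform of the peak is $\frac12{\bf k}\cdot\Sigma{\bf k}+O(|{\bf k}|)$ at
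large ${\bf k}$. This fixes the covariance $\Sigma$, and hence $D_{\bf R}$.

We first examine what a two-phase fit measures. Let $t$ be the length of the
mean of ${\bf n}$ under Eq.~(\ref{model}), which we call the local
polarization. The mean square width of $D_{\bf R}$ is
$2\rho^2(1-\langle{\bf n}_x\cdot{\bf n}_{x+\bf R}\rangle)$. A mixture of
parallel pairs, with weight $\alpha$, and uncorrelated pairs gives
$2\rho^2(1-\alpha)$. Suppose that all PNRs have the same $t$ and choose their
$\langle111\rangle$ variants independently and at random. Matching the
widths then gives
\begin{equation}
\alpha=\phi\,t^2\,\gamma({\bf R}),
\label{alpha}
\end{equation}
where $\gamma({\bf R})$ is the probability that a step ${\bf R}$ from a polar
cell ends in the same PNR. Thus $\alpha=\phi$ requires both complete order
and negligible boundaries. The fit of Ref.~\cite{jeong} involves all atom
pairs, so Eq.~(\ref{alpha}) idealizes it, but it too uses a fixed
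polarization and an $\alpha$ that is independent of distance.

The geometry can be removed without modeling it. Let $\psi_x({\bf Q})$ be
the Fourier transform of the distribution of $\rho\,{\bf n}_x$, given the
fields. By (ii), $\hat D_{\bf R}=\langle\psi_{x+\bf R}\psi_x^*\rangle$ for
${\bf R}\ne0$. We define the {\it self peak} $D_0$ by
$\hat D_0=\langle|\psi_x|^2\rangle$. It is the distribution of
${\bf v}=\rho({\bf n}'-{\bf n})$ for two independent ions placed in the same
field, and it differs from the trivial peak at the origin of the PDF.
Expanding the product and using translation invariance gives
\begin{equation}
\hat D_0-2\hat D_{\bf R}+\hat D_{2\bf R}
=\big\langle(\psi_x-\psi_{x+\bf R})(\psi_x-\psi_{x-\bf R})^*\big\rangle.
\label{identity}
\end{equation}
We now add a third assumption.

(iii) Every cell has the same field as at least one of its two neighbors
$x\pm{\bf R}$.

For ${\bf R}$ along a cube edge, this says only that no feature is one cell
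thick in that direction. One factor in Eq.~(\ref{identity}) then vanishes in
every cell, so that
\begin{equation}
D_0=2D_{\bf R}-D_{2\bf R}.
\label{self}
\end{equation}
This is an exact lattice counterpart of extrapolating Debye's correlation
function to the origin~\cite{debye}. The PNRs may touch, have any shapes and
have correlated orientations.

Equation~(\ref{identity}) also controls the error when (iii) fails. Along
the straight line from ${\bf h}$ to ${\bf h}+\bm\Delta$, the logarithmic
derivative of $p$ is $\bm\Delta\cdot({\bf n}-\bar{\bf n})$, where
$\bar{\bf n}$ is the mean. Its mean absolute value is at most $|\bm\Delta|$.
Hence $\int|p_{{\bf h}+\bm\Delta}-p_{\bf h}|\le\min(2,|\bm\Delta|)$, and the
total absolute weight of the error in Eq.~(\ref{self}) is at most
\begin{equation}
\delta=\Big\langle\prod_{\pm}\min\big(2,|{\bf h}_{x\pm\bf R}-{\bf h}_x|\big)
\Big\rangle.
\label{error}
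\end{equation}
For sharp walls, $\delta$ is at most four times the fraction of cells that
violate (iii). For smooth textures~\cite{erem25} it is of second order in
the field gradient.

As an example, take independently oriented spheres of radius $b$, for which
$\gamma=1-3R/4b+R^3/16b^3$. The extrapolation replaces $\gamma(R)$ by
$2\gamma(R)-\gamma(2R)=1-\frac38(R/b)^3$. With $b=15$~\AA,
Eq.~(\ref{alpha}) loses 40\% of the polar volume at 8.1~\AA, whereas
Eq.~(\ref{self}) with $R=a=4.05$~\AA\ loses 0.7\%.

We now show that the self peak determines the volume fraction. Let $\nu$ be
the distribution of ${\bf h}_x$. The fields are finite but may have any
magnitudes and directions. Reversing ${\bf h}$ changes neither $D_0$ nor
$\phi$, so we symmetrize $\nu$ under ${\bf h}\to-{\bf h}$.

{\it If $\mu$ has a continuous positive density, then $D_0$ uniquely
determines $\rho$, $\mu$ and $\nu$. In particular it determines
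$\phi=1-\nu(\{0\})$.}

To prove this, write $\mu({\bf n})$ for the density relative to the uniform
distribution. Two ions in the same field have the joint density
$\mu({\bf n})\mu({\bf n}')K({\bf n}+{\bf n}')$, where
\begin{equation}
K({\bf w})=\int\frac{e^{{\bf h}\cdot{\bf w}}}{Z({\bf h})^2}\,\nu(d{\bf h}).
\label{kernel}
\end{equation}
Every cap ${\bf n}\cdot\hat{\bf h}\ge\frac12$ has $\mu$-weight at least some
$c>0$, so $Z\ge ce^{|{\bf h}|/2}$. Therefore $K$ is even, positive and
analytic for $|{\bf w}|<1$. The support of $D_0$ has radius $2\rho$, which
fixes $\rho$.

Put ${\bf w}={\bf n}+{\bf n}'$, $w=|{\bf w}|$ and
${\bf v}=\rho\sqrt{4-w^2}\,{\bf e}$. The unit vector ${\bf e}$ is
perpendicular to ${\bf w}$. For two uniformly random directions with given
$w$, rotational invariance makes the frame $({\bf e},\hat{\bf w})$ uniformly
distributed. The ratio of $D_0$ to the peak of two such directions is thus
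\begin{equation}
g(w,{\bf e})=\oint\frac{d\chi}{2\pi}\,\mu({\bf n})\mu({\bf n}')K({\bf w}),
\label{ratio}
\end{equation}
where $\chi$ is the azimuth of ${\bf w}$ about ${\bf e}$. This function is
continuous for $w<1$. At the outer edge of the peak, $w\to0$, the two ions
are antiparallel and
\begin{equation}
g(0,{\bf e})=K(0)\,\mu({\bf e})^2 .
\label{edge}
\end{equation}
The fields enter Eq.~(\ref{edge}) only through a constant. Since $\mu$ is
normalized, it is determined, and so is $Z$.

Now let two field distributions give the same $g$, and let $\Delta K$ be the
difference of their kernels. If $\Delta K$ does not vanish near the origin,
its Taylor series begins with a nonzero homogeneous polynomial $H$ of even
degree $j$. Insert $\Delta K$ in Eq.~(\ref{ratio}), divide by $w^j$ and let
$w\to0$. This gives $\mu({\bf e})^2\oint H(\hat{\bf w})\,d\chi=0$ for every
${\bf e}$. By Funk's theorem~\cite{funk}, a continuous even function on the
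sphere whose integrals over all great circles vanish is zero. Hence $H=0$, a
contradiction. The two finite measures $\nu/Z^2$ therefore have the same
Laplace transform near the origin, so they are equal. Multiplying by $Z^2$
completes the proof.

For a finite set of sites, the line of $D_0$ at ${\bf v}=2\rho\,{\bf e}$
likewise has weight $K(0)\mu({\bf e})^2$, so $\mu$ is again determined.

The uniqueness result carries no error estimate, so we next derive a formula
that uses only two moments. Here $\mu$ may be discrete or continuous. We take
the fields along $\langle111\rangle$, as for rhombohedral PNRs. If $\mu$ is
isotropic, any directions are allowed. Infinite fields are admitted as a
limit.

Let $X={\bf n}\cdot\hat{\bf h}$, and let an overbar denote the average over
Eq.~(\ref{model}). The dipolar and quadrupolar order of a cell are
\begin{equation}
t=\overline{X},\qquad q=\tfrac32\overline{X^2}-\tfrac12 ,
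\end{equation}
and both vanish in the matrix. Threefold symmetry about $\hat{\bf h}$ gives
$\bar{\bf n}=t\hat{\bf h}$ and
$\overline{{\bf n}{\bf n}}=\frac13I+q(\hat{\bf h}\hat{\bf h}-\frac13I)$. Two
ions in the same field therefore have
$\overline{{\bf n}\cdot{\bf n}'}=t^2$ and
$\overline{({\bf n}\cdot{\bf n}')^2}=(1+2q^2)/3$. Define
$c_1=\langle t^2\rangle$ and $c_2=\langle q^2\rangle$, averaged over all
cells. Since $v^2=2\rho^2(1-{\bf n}\cdot{\bf n}')$, the moments of the self
peak are
\begin{align}
\langle v^2\rangle&=2\rho^2(1-c_1),\nonumber\\
\langle v^4\rangle&=\tfrac83\rho^4(2-3c_1+c_2).
\label{moments}
\end{align}
Both $c_1$ and $c_2$ are thus measurable. The dependence of $q$ on $t$ is
fixed by $\mu$, much as multipole moments in magnets are fixed by the
magnetization~\cite{callen}.

{\it Let $c_1>0$, and let $\mu$ be any cubic distribution other than the six
$\langle100\rangle$ sites. Then there is a unique $t_*$ with
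$q(t_*)/t_*=\sqrt{c_2/c_1}$, and}
\begin{equation}
\phi\ \ge\ \phi_*=c_1/t_*^2 .
\label{bound}
\end{equation}
{\it Equality holds if and only if all polar cells have the same
polarization, which is then $t_*$. No larger lower bound follows from $c_1$
and $c_2$.}

The proof rests on the convexity of $q(t)$. Let $\kappa=|{\bf h}|$, $Y=X-t$
and $m_k=\overline{Y^k}$. Differentiating Eq.~(\ref{model}) with respect to
$\kappa$ gives $t'=m_2>0$, $m_2'=m_3$ and $m_3'=m_4-3m_2^2$. Since
$\overline{X^2}=t^2+m_2$,
\begin{align}
\frac{dq}{dt}&=\frac32\Big(2t+\frac{m_3}{m_2}\Big),\nonumber\\
\frac{d^2q}{dt^2}&=\frac{3}{2m_2^2}\Big(m_4-m_2^2-\frac{m_3^2}{m_2}\Big)
\nonumber\\
&=\frac{3}{2m_2^2}\,\overline{\Big(Y^2-\frac{m_3}{m_2}Y-m_2\Big)^2}.
\label{pearson}
\end{align}
The nonnegativity of the last line is Pearson's inequality between skewness
and kurtosis~\cite{pearson}.

That line vanishes only if $X$ takes two values. By symmetry these values
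are $\pm1/\sqrt3$, and the same holds for all four body diagonals. Then
$(n_1\pm n_2\pm n_3)^2=1$ for all signs. This forces
$n_1n_2=n_2n_3=n_3n_1=0$, which is the excluded case. Otherwise $q(t)$ is
strictly convex, and $q=dq/dt=0$ at $t=0$. It follows that $q/t$ and $dq/dt$
are positive and strictly increasing for $t>0$.

Write $q^2=F(z)$ with $z=t^2$. Then $F'=(q/t)(dq/dt)$ and $F/z=(q/t)^2$ are
strictly increasing, so $F$ is strictly convex. The ratio $c_2/c_1$ is a
weighted mean of $F/z$, so $t_*$ exists and is unique. The mean of $z$ over
the polar cells is $z_0=c_1/\phi$, and Jensen's inequality gives
$c_2\ge\phi F(z_0)$. Hence
\begin{equation}
\frac{F(z_0)}{z_0}\le\frac{c_2}{c_1}=\frac{F(t_*^2)}{t_*^2}.
\end{equation}
Therefore $z_0\le t_*^2$, which is Eq.~(\ref{bound}). By strict convexity,
equality holds exactly when $z$ is constant on the polar cells. Finally, any
pattern with fraction $\phi_*$ and uniform polarization $t_*$ has the given
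$c_1$ and $c_2$, so the bound cannot be raised.

The bound improves on the two-phase value at each step of the chain
\begin{equation}
\alpha\le c_1\le\phi_*\le\phi .
\end{equation}
Here $\alpha=\langle{\bf n}_x\cdot{\bf n}_{x+\bf R}\rangle$, and the first
step is the Cauchy-Schwarz inequality. In the other direction, the fraction
of cells with $t\ge t_0$ is at most $c_2/q(t_0)^2$.

The bound also tolerates errors. The numbers $c_1$ and $c_2$ are averages
over $D_0$ of the Legendre polynomials $P_1$ and $P_2$ of
${\bf n}\cdot{\bf n}'$. Each is therefore shifted by at most $\delta$ when
(iii) fails. Since $\phi_*$ increases with $c_1$ and decreases with $c_2$,
Eq.~(\ref{bound}) remains valid with any positive lower estimate of $c_1$
and any upper estimate of $c_2$. If their ratio exceeds the range of $F/z$,
one takes the largest possible $t_*$.

The fixed length in (i) can be relaxed for this bound. Suppose the lengths
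vary independently of each other, of the directions and of the fields, with
known moments $\rho_k$. The right sides of Eq.~(\ref{moments}) become
$2\rho_2-2\rho_1^2c_1$ and
$2\rho_4-8\rho_1\rho_3c_1+\frac23\rho_2^2(5+4c_2)$, which again give $c_1$
and $c_2$.

For the eight $\langle111\rangle$ sites, write ${\bf n}={\bf s}/\sqrt3$ with
$s_i=\pm1$. Equation~(\ref{model}) makes the three signs independent, with
means $\pm t$. Then $\overline{X^2}=(1+2t^2)/3$, so $q=t^2$ and
\begin{equation}
\phi_*=c_1^2/c_2 .
\label{eight}
\end{equation}
This product form survives at any temperature if each cell also feels a
quenched random field with independent, identically distributed symmetric
components. Equation~(\ref{eight}) therefore does not require the partial
order to be thermal. For the spherical shell, $t=\coth\kappa-1/\kappa$ and
$q=1-3t/\kappa$. The relative-angle distribution for a single field in that
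case was considered in Ref.~\cite{langevin}.

The exception is real. On the six $\langle100\rangle$ sites, a
$\langle111\rangle$ field gives the probabilities $(1+3tX)/6$, which are
linear in $t$. Tile the lattice with equal cubes. Make each cube polar with
probability $\phi$, with polarization $t$ and a random variant, all
independently. Two cells in different cubes are then uncorrelated. Two cells
in the same cube have the joint probabilities
$(1+3\phi t^2\,{\bf n}\cdot{\bf n}')/36$. All such structures with equal
$\phi t^2$ give identical Pb scattering at every ${\bf Q}$.

In the eight-site model the two moments can also be read from a powder. Let
$d=\rho/\sqrt3$ and $\bm\epsilon=({\bf s}'-{\bf s})/2$. For
${\bf R}=ka(1,1,0)$ the Pb-Pb distances are
\begin{equation}
r^2=2k^2a^2+4kad\,m+4d^2|\bm\epsilon|^2,\quad m=\epsilon_1+\epsilon_2 .
\end{equation}
For $d<a/3$ the five groups $m=0,\pm1,\pm2$ do not interleave. Let $A_j$ be
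the weight with $|m|=j$, taken as twice its value at $k=1$ (5.7~\AA) minus
its value at $k=2$ (11.5~\AA). Assumption (iii) is now needed along all
$\langle110\rangle$ directions. In the self peak, each $\epsilon_i$
independently equals $+1$ or $-1$ with probability $y/4$ each, where
$y=1-t^2$. Thus $A_1=\langle y-y^2/2\rangle$ and $A_2=\langle y^2\rangle/8$,
and Eq.~(\ref{eight}) becomes
\begin{equation}
\phi_*=\frac{(1-A_1-4A_2)^2}{1-2A_1}.
\label{powder}
\end{equation}

The Pb coordinate of Ref.~\cite{jeong}, $d=0.0392a$, gives a group spacing
of 0.22~\AA. This is about twice $\pi/Q_{\rm max}$ for
$Q_{\rm max}=30$~\AA$^{-1}$, although the Gaussian broadening must still be
removed. Table~\ref{tab} lists three structures with $c_1=0.30$. Their peak
widths are identical, but $A_1$ differs by 0.105 between the island and the
space-filling limits.

\begin{table}
\caption{Exact self-peak weights for three eight-site structures with
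$c_1=\phi t^2=0.30$. Equation~(\ref{powder}) returns the true $\phi$ in each
case.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\phi$ & $t^2$ & $c_2$ & $A_0$ & $A_1$ & $A_2$\\ \hline
0.30 & 1.00 & 0.30 & 0.56250 & 0.350 & 0.08750\\
0.60 & 0.50 & 0.15 & 0.50625 & 0.425 & 0.06875\\
1.00 & 0.30 & 0.09 & 0.48375 & 0.455 & 0.06125
\end{tabular}
\end{ruledtabular}
\end{table}

We turn last to percolation. The threshold near 28\% invoked in
Ref.~\cite{jeong} applies to randomly placed overlapping
spheres~\cite{garboczi}. Low-order statistics are known not to fix
connectivity in general~\cite{jiao,bgp}, and here an exact example is
elementary. Take the eight-site model with identical cubic PNRs of equal $t$
and independent random variants. Averaging Eq.~(\ref{model}) over the
variants returns $\mu$. Two cells that are not in the same PNR are therefore
uncorrelated, whether they are polar or not. Every peak depends on the
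pattern only through $t$ and $\phi\gamma({\bf R})$, and not on where the
cubes are placed.

Now fill $M$ of the $N^3$ cubic slots of a randomly translated periodic
supercell, with $3N-2\le M\le(N-1)^3$. If the filled slots lie in a corner
block of side $N-1$, all polar clusters are finite. If they include three
intersecting orthogonal rows, they form an infinite network. The two
structures have the same $\phi=M/N^3$ and the same Bragg and diffuse Pb
scattering. Every rational $\phi$ between 0 and 1 is obtained for a suitable
$N$; for $\phi=0.30$, $N=10$ suffices.

These results change how the 30\% found in PMN should be read. To the extent
that it reflects peak widths, it is a lower bound on the polar fraction. It
is compatible with a crystal that has no matrix, and it does not establish
percolation. We have not obtained a new numerical value for PMN. That
requires resolved Pb-Pb peak shapes and a test of assumptions (i) to (iii),
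in particular because the Pb displacements depend on the local Mg/Nb
environment~\cite{erem19,erem25}. Within these assumptions, and apart from
pure $\langle100\rangle$ off-centering, two PDF peaks distinguish polar
islands from space-filling order of the same mean square polarization.

\end{document}
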